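\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Matroid flat counts can imitate stable set counts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Divoux, Larson, Lowen, and Wang that the flat counts of a matroid can have any prescribed number of peaks. Starting from an arbitrary graph, we take one point for each vertex and one long line for each edge. Almost every flat of the resulting matroid consists of a stable set of the graph and one point from each line. It follows that consecutive flat counts can appear in any relative order.
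\end{abstract}

\maketitle

\section{Introduction}

The \emph{Whitney numbers of the second kind} of a matroid $M$ of rank $r$ are the numbers $W_0,\dotsc,W_r$, where $W_i=W_i(M)$ counts the flats of rank $i$. The following prediction of Rota \cite{Rota} stood for more than fifty years.

\begin{conjecture}\label{conj:rota}
Every matroid satisfies $W_0\le\dotsb\le W_k\ge\dotsb\ge W_r$ for some $k$.
\end{conjecture}

Mason \cite{Mason} went further and conjectured that $W_i^2\ge W_{i-1}W_{i+1}$ for $0<i<r$. Parts of both conjectures are true. The inequalities $W_0\le\dotsb\le W_{\lfloor r/2\rfloor}$ are due to Huh and Wang \cite{HW} in the realizable case and to Braden, Huh, Matherne, Proudfoot, and Wang \cite{BHMPW} in general. A recent preprint of Dong, Liu, and Mao \cite{DLM} establishes Mason's inequality for $i=2$.

Both conjectures were refuted in 2026. Larson \cite{Larson} found that Mason's inequality fails for certain generalized theta graphs, and Divoux, Lowen, and Wang \cite{DLW} turned these graphs into counterexamples to Conjecture~\ref{conj:rota}. The four authors then proved the theorem below. Here a \emph{peak} of a finite sequence is a maximal block of equal consecutive terms that exceeds each term adjacent to it. Conjecture~\ref{conj:rota} asserts that there is always just one.

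\begin{theorem}[\cite{DLLW}]\label{thm:main}
Every positive integer $m$ occurs as the number of peaks of the sequence $(W_0,\dotsc,W_r)$ of some matroid.
\end{theorem}

The proof in \cite{DLLW} estimates the flat counts of theta graphs by passing to the dual matroid, and solves an optimization problem to find the growth rates for their direct sums. It then applies Whittle's $q$-lift \cite{Whittle}, for a prime $q$ of the right size, together with a formula of Bonin and Qin \cite{BQ}, and ends by truncating. We give a different proof, which keeps only the truncation and otherwise needs just linear algebra and counting. It also yields more: after an initial rise, the Whitney numbers can be put in any order.

\begin{theorem}\label{thm:order}
Let $d\ge1$ and let $\pi$ be a permutation of $\{1,\dotsc,d\}$. For some $n\ge0$, there is a matroid of rank $n+d+1$ with
\begin{equation}\label{eq:order}
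W_0<W_1<\dotsb<W_n<W_{n+\pi(1)}<W_{n+\pi(2)}<\dotsb<W_{n+\pi(d)}.
\end{equation}
\end{theorem}

The idea is to make flats behave like the stable sets of a graph, that is, the sets of pairwise nonadjacent vertices. We represent the vertices by independent points. For each edge $uv$, we add a line with $t$ points whose span meets the line through $u$ and $v$. When $t$ is large, almost every flat uses exactly one point from each added line. Such a flat cannot contain both $u$ and $v$, since it would then contain the whole line added for $uv$. The vertices in the flat therefore form a stable set, and this turns out to be the only constraint.

\medskip

Stable set counts have long been known to be irregular. Alavi, Malde, Schwenk, and Erd\H{o}s \cite{AMSE} showed that they can appear in any order. Lemma~\ref{lm:graphs} is their construction, and we include its short proof. The closest analogue of Theorem~\ref{thm:order} that we know is the roller-coaster theorem of Cutler and Pebody \cite{CP}, which allows any order in the upper half of the stable set counts of a well-covered graph. In earlier work on that problem, Matchett \cite{Matchett} used a graph operation that shifts stable set counts to higher degrees, as our lines do. A long line also appears in work of Kofron \cite{Kofron}, who adds one as a direct summand to carry the peaks of Theorem~\ref{thm:main} over to counts of matroid quotients.

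We make no attempt to keep the ground set small. The non-unimodal example in \cite{DLLW} has $4957$ elements, far fewer than our Example~\ref{ex:nonunimodal}.

\subsection*{Organization of this paper}

In Section~\ref{sec:flats}, we build a matroid from a graph and count its flats. In Section~\ref{sec:unimodality}, we choose the graph and deduce Theorems~\ref{thm:order} and~\ref{thm:main}.

\section{Stable sets as flats}\label{sec:flats}

Our matroid terminology follows \cite{Oxley}. Fix a finite simple graph $G=(V,E)$ with $n$ edges, and let $s_k(G)$ be its number of stable sets of size $k$. In particular, $s_0(G)=1$.

Consider the rational vector space with basis $V\sqcup E$, so that vertices and edges are themselves vectors. Given an integer $t\ge2$, associate to each edge $e$, with ends $u$ and $v$, the \emph{line}
\[
L_e=\{\,e+j(u+v) : j=1,\dotsc,t\,\}.
\]
Let $M_t(G)$ be the matroid of the $|V|+nt$ vectors in $V\cup\bigcup_{e\in E}L_e$. Its flats are the subsets of this ground set whose span contains no further element of the ground set.

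\begin{lemma}\label{lm:flats}
Let $S\subseteq V$ be stable, and let $T\subseteq\bigcup_{e\in E}L_e$ contain at most one element of each line. Then $S\cup T$ is a flat of $M_t(G)$ of rank $|S|+|T|$.
\end{lemma}

\begin{proof}
If $y\in T\cap L_e$, then $y$ is the only vector of $S\cup T$ with nonzero $e$-coordinate. So in any linear combination of $S\cup T$, the coefficient of $y$ equals the $e$-coordinate of the result. As $S$ consists of basis vectors, it follows that $S\cup T$ is linearly independent.

Now let $x$ be an element of the ground set in the span of $S\cup T$. If $x\in V$, then all edge coordinates of $x$ vanish, so $x$ lies in the span of $S$, and hence in $S$. Suppose instead that $x\in L_e$, where $e$ has ends $u$ and $v$. Comparing edge coordinates shows that $T$ contains some $y\in L_e$ and that $x-y$ lies in the span of $S$. But $x-y$ is a multiple of $u+v$, and $u$ and $v$ are not both in $S$. Hence $x=y\in T$.
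\end{proof}

\begin{lemma}\label{lm:count}
For fixed $G$, as $t\to\infty$, we have
\begin{align*}
W_i(M_t(G))&=\Theta(t^i) &&\text{for } 0\le i\le n,\\
W_{n+k}(M_t(G))&=s_k(G)\,t^n+O(t^{n-1}) &&\text{for } k\ge0.
\end{align*}
\end{lemma}

\begin{proof}
For $i\le n$, fix $i$ of the lines and choose one element from each. By Lemma~\ref{lm:flats}, this gives $t^i$ flats of rank $i$. There are at most $(|V|+nt)^i$ flats of rank $i$ in all, because each is spanned by $i$ elements. This proves the first estimate.

Call a flat \emph{typical} if it contains exactly one element of every line. A typical flat cannot contain both ends $u,v$ of an edge $e$, because $u$, $v$, and any one element of $L_e$ span all of $L_e$. So its vertices form a stable set. Conversely, by Lemma~\ref{lm:flats}, a stable set of size $k$ together with one element of every line is a typical flat of rank $n+k$. There are thus exactly $s_k(G)\,t^n$ typical flats of rank $n+k$.

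Any two elements of a line span that line. A flat therefore meets each line in one of $t+2$ sets: the empty set, a single element, or the whole line. Since a flat is determined by its intersections with $V$ and with the lines, the number of flats that are not typical is at most
\begin{equation}\label{eq:error}
2^{|V|}\bigl((t+2)^n-t^n\bigr)=O(t^{n-1}).
\end{equation}
This proves the second estimate.
\end{proof}

\section{Prescribed failures of unimodality}\label{sec:unimodality}

It remains to choose the graph. The \emph{join} of several disjoint graphs is obtained from their union by adding all edges between vertices of different graphs. Each nonempty stable set of the join lies in exactly one of the original graphs.

\begin{example}\label{ex:nonunimodal}
Let $G$ be the join of $K_{37}$ with a disjoint union of three copies of $K_4$. It has $49$ vertices and $n=1128$ edges, and
\[
(s_1(G),s_2(G),s_3(G))=(49,48,64).
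\]
For $t=2^{62}$, we have $(1+2/t)^n<\exp(2^{-50})<1+2^{-49}$, so the left side of \eqref{eq:error} is less than $t^n$. Hence $M_t(G)$ satisfies $W_{1129}>W_{1130}<W_{1131}$, contrary to Conjecture~\ref{conj:rota}.
\end{example}

Joins of this kind realize every ordering.

\begin{lemma}[\cite{AMSE}]\label{lm:graphs}
For every permutation $\pi$ of $\{1,\dotsc,d\}$, there is a graph $G$ with
\[
1<s_{\pi(1)}(G)<s_{\pi(2)}(G)<\dotsb<s_{\pi(d)}(G).
\]
\end{lemma}

\begin{proof}
Let $N$ be a positive integer. For $1\le j\le d$, put $a_j=\pi^{-1}(j)$ and $c_j=\lfloor(a_jN)^{1/j}\rfloor$, and let $H_j$ be a disjoint union of $j$ complete graphs with $c_j$ vertices each. Let $G$ be the join of $H_1,\dotsc,H_d$. For $1\le k\le d$, as $N\to\infty$,
\[
s_k(G)=\sum_{j=k}^d\binom jk c_j^{\,k}=a_kN+o(N),
\]
since the term with $j=k$ is $a_kN+o(N)$ and each term with $j>k$ is $O(N^{k/j})$. Thus $s_{\pi(i)}(G)/N\to i$ for each $i$, and any sufficiently large $N$ will do.
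\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Fix a graph $G$ as in Lemma~\ref{lm:graphs}, and let $n$ be its number of edges. By Lemma~\ref{lm:count} and the equality $s_0(G)=1$, the matroid $M_t(G)$ satisfies \eqref{eq:order} once $t$ is large enough. In particular $W_{n+d}>1$, so its rank is at least $n+d+1$. Truncate it to rank $n+d+1$ (see \cite[\S 7.3]{Oxley}). The proper flats of the truncation are the flats of $M_t(G)$ of rank at most $n+d$, with unchanged ranks, so \eqref{eq:order} still holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:order} with $d=2m-1$ and a permutation that lists all the even numbers before all the odd numbers. The resulting matroid has rank $n+2m$, and its full sequence of Whitney numbers satisfies
\[
W_0<\dotsb<W_n<W_{n+1}>W_{n+2}<W_{n+3}>\dotsb<W_{n+2m-1}>W_{n+2m}=1.
\]
The peaks are exactly the $m$ terms $W_{n+1},W_{n+3},\dotsc,W_{n+2m-1}$.
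\end{proof}

\begin{remark}
The matroids in both theorems can be taken to be realizable over any given infinite field. In the definition of $L_e$, let $j$ run over $t$ distinct elements of that field; the proofs are unchanged. The truncation is then realized by applying a generic linear map onto a space of dimension $n+d+1$.
\end{remark}

\end{document}
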